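# Local Fractional Supersymmetry of Any Order: Covariance, Spin and Anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional fractional supersymmetry is gauged for any order $n$, mass and space-time dimension $D$, and the particle content of the fractional Dirac equation is determined. Every finite-component supercharge of definite scaling weight is Poincaré covariant, and its equation is locally equivalent to Klein–Gordon and Dirac equations. For $q$-oscillator supercharges the multiplicities follow from the $su(2)_{n-2}$ fusion rules. We then construct, for every $n\ge3$ and every real $s>0$, an irreducible and manifestly covariant first-order $n$-th root of the massive Klein–Gordon operator in $2+1$ dimensions with spins $s,s+1,\dots$. Local fractional supersymmetry can thus describe anyons, but only with infinitely many components. The same construction disproves a conjecture of Plyushchay and Rausch de Traubenberg.

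---

The Dirac equation is the constraint that results from gauging world-line supersymmetry [1]. Fractional supersymmetry replaces $Q^2=H$ by $Q^n=H$ [2, 3], and Fleury and Rausch de Traubenberg [4] gauged it for $n=3$. They obtained a massless equation whose operator is a cubic root of the d'Alembertian, and suggested that it describes alternative statistics. Their $q$-mutation relations hold in one frame only. They left open what the particles are, whether $D\le3$ is required, and the extension to any $n$.

Plyushchay and Rausch de Traubenberg [5] later studied massive cubic roots. They found a covariant root made of Dirac matrices, and a $9\times9$ root in $2+1$ dimensions that admits no constant Lorentz generators. They conjectured a criterion for covariance, and asked for infinite-dimensional roots that would describe anyons. Anyon wave equations are known by other methods [6, 7], and so is a fractional extension of the three-dimensional Poincaré algebra [8]. Cubic roots based on Duffin–Kemmer–Petiau matrices were examined in [9].

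In this paper we answer these questions. We first define supercharges of any order and gauge them. We then reduce all homogeneous supercharges to a normal form, which gives their Lorentz generators and their spectrum. This step rests on the fact that an $n$-th root of $p^2$ is a module over the simple singularity $z^n=p^2$. Over power series such modules were classified by Knörrer [10] (see [11] for factorizations with $n$ factors), and we claim no novelty for that list. Since we need polynomial field redefinitions, the appendix gives a direct proof. In the last part we give up homogeneity and obtain higher spins and anyons.

## I. Fractional Supercharges and their Gauging

Let $n\ge2$, let $q$ be a primitive $n$-th root of unity, and put $p_\mu=i\partial_\mu$, $\eta=\mathrm{diag}(1,-1,\dots,-1)$. A fractional supercharge is a matrix $Q(p)$, polynomial in $p$ and acting on a complex vector space $V$, such that

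$$Q(p)^n=H=p^2-m^2 .\tag{1}$$

A non-zero constant factor on the right can be absorbed in $Q$.

We call $Q$ *homogeneous* if $V$ is finite-dimensional and has a basis of vectors with real weights such that $Q$ raises weights by $2/n$. Here $p_\mu$ and $m$ have weight one, and $Q$ is required to be polynomial in both. This is the usual dilatation covariance of fractional supersymmetry [2]. It assumes neither Lorentz covariance nor a bound on the number of derivatives. The mass enters as an extra momentum component $p_D=m$, so general statements need only be proved for $m=0$.

To obtain examples, write $H$ as a sum of products of linear forms,

$$H=\sum_{i=1}^r a_ib_i ,\tag{2}$$

and choose integers $1\le k_i\le n-1$. On $\mathbb C^n$, with basis $e_0,\dots,e_{n-1}$, define

$$C_ie_{k_i-1}=a_ie_{k_i},\qquad C_ie_{n-1}=b_ie_0,\qquad C_ie_j=e_{j+1}\ \text{ otherwise},\qquad Ke_j=q^je_j .\tag{3}$$

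Then $C_i^n=a_ib_i$ and $KC_i=qC_iK$. Using the standard twisted tensor product (see [12] and references therein), we set

$$Q=\sum_{i=1}^r 1^{\otimes(i-1)}\otimes C_i\otimes K^{\otimes(r-i)} .\tag{4}$$

Each term $q$-mutes with all later ones, and $AB=qBA$ implies $(A+B)^n=A^n+B^n$. Hence (1) holds. The operator (4) is homogeneous if, in the $i$-th factor, $e_j$ has weight $2j/n$ for $j<k_i$ and $2j/n-1$ for $j\ge k_i$.

Up to normalizations and a relabelling of the basis, two known operators are of this form, both with $n=3$ and $k_i=2$.

- The operator $\psi_2^\mu p_\mu+\frac12\psi_1^\mu\psi_{1\mu}$ of [4], in the matrix representation of that paper, has $r=D$ and one term $\pm p_\mu^2$ for each direction. Its $C_i$ is a combination of $p_\mu\partial_\theta$ and $\theta^2$.
- The $9\times9$ operator of [5] has $r=2$ and $H=(p_0+p_1)(p_0-p_1)-(p_2+im)(p_2-im)$.

Any supercharge can be gauged. We use independent commuting variables $u\in V$ and $\bar u\in V^*$, as Barut and Zanghi did for the Dirac electron [13], together with an einbein $e$, a fractional gravitino $\chi$ and an abelian gauge field $A$:

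$$\mathcal L=-p_\mu\dot x^\mu+i\bar u\dot u-eH-\chi\,\bar uQ(p)u-A(\bar uu-1).\tag{5}$$

For arbitrary functions $\xi,\epsilon,\omega$ of time, consider

$$\begin{aligned}
&\delta x^\mu=-\xi\frac{\partial H}{\partial p_\mu}-\epsilon\,\bar u\frac{\partial Q}{\partial p_\mu}u,\qquad \delta p_\mu=0,\\
&\delta u=-i(\omega+\epsilon Q)u,\qquad \delta\bar u=i\bar u(\omega+\epsilon Q),\\
&\delta e=\dot\xi,\qquad\delta\chi=\dot\epsilon,\qquad\delta A=\dot\omega .
\end{aligned}\tag{6}$$

Up to total derivatives, the first term of (5) varies by $\dot\xi H-\epsilon\bar u\dot Qu$, and the second by $\dot\omega\bar uu+\dot\epsilon\bar uQu+\epsilon\bar u\dot Qu$. The three constraints are invariant, and the variations of the gauge fields cancel what remains, except for $\dot\omega$. The action is therefore invariant.

## II. Dirac Quantization and Particle Content

After quantization $u=\partial/\partial\bar u$. The normal-ordered constraint $\bar uu=1$ selects the states linear in $\bar u$, that is, the wave functions $\lambda(x)\in V$. On them $\bar uQu$ acts as $Q$, and we are left with the fractional Dirac equation

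$$Q(i\partial)\lambda=0,\tag{7}$$

which implies $H\lambda=0$.

Take $m=0$. Let $W_1,\dots,W_n$ be vector spaces, and let $\Gamma(p)=\Gamma^\mu p_\mu$ act on $W=W_1\oplus\dots\oplus W_{n-1}$ with

$$\Gamma(p)W_j\subset W_{n-j},\qquad \Gamma(p)^2=p^2 .$$

On $\bigoplus_j\mathbb C^j\otimes W_j$, where $\mathbb C^j$ has basis $f_0,\dots,f_{j-1}$, define for $w\in W_j$

$$Q_N(f_a\otimes w)=\begin{cases}f_{a+1}\otimes w,& a<j-1,\\ f_0\otimes\Gamma(p)w,& a=j-1,\ j<n,\\ p^2\,f_0\otimes w,& a=j-1,\ j=n.\end{cases}\tag{8}$$

Clearly $Q_N^n=p^2$. The appendix proves that there are no other solutions:

*Every homogeneous supercharge, for any $n$ and $D$, can be written*

$$Q(p)=U(p)\,Q_N(p)\,U(p)^{-1},\tag{9}$$

*where $U$ and $U^{-1}$ are both polynomial in $p$ and preserve weights. The number $\nu_j=\dim W_j$ is the number of Jordan blocks of size $j$ of the constant matrix $Q(0)$.*

Thus $\lambda\mapsto U^{-1}\lambda$ is a local field redefinition with a local inverse. In the new variables, (7) sets to zero every component except the last one of each chain. Call these last components $\Psi\in W$ and $\phi\in W_n$. They obey

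$$i\Gamma^\mu\partial_\mu\Psi=0,\qquad \Box\phi=0 .\tag{10}$$

In the massive case we work in $D+1$ dimensions and put $p_D=m$. Multiplying the spinor equation by $\Gamma^D$ then gives the massive Dirac equation, with Dirac matrices $\Gamma^D\Gamma^\mu$.

Lorentz covariance follows. The matrices $\Sigma_{\mu\nu}=\frac i4[\Gamma_\mu,\Gamma_\nu]$, extended by zero on $W_n$, preserve each $W_j$. With $L_{\mu\nu}$ the orbital generators, the operators

$$M_{\mu\nu}=U(L_{\mu\nu}+\Sigma_{\mu\nu})U^{-1}=L_{\mu\nu}+S_{\mu\nu}(p)\tag{11}$$

generate the Poincaré algebra with $p_\mu$ and commute with $Q$, off shell. Their spin part is polynomial in $p$, which is why a search among constant matrices can miss it.

*Equation (7) is therefore Poincaré covariant in every dimension. It describes $\nu_n$ scalar fields and $N_F=\nu_1+\dots+\nu_{n-1}$ components of Dirac spinors.*

For $m=0$ and $D\ge3$ this assignment of spins is forced. We show in the appendix that any other polynomial, weight-preserving Lorentz generators are conjugate to (11), provided the little group acts unitarily on plane waves.

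We now compute the $\nu_j$ for the supercharges (4). Write $J_a$ for a nilpotent Jordan block of size $a$. The matrix $C_i(0)$ is $J_{k_i}\oplus J_{n-k_i}$, and together with $K$ it defines a module over the Taft algebra. The product $C\otimes K+1\otimes C'$ used in (4) is the tensor product of such modules. Its decomposition is known [14]. For $a,b\le n$, and whatever the eigenvalues of $K$,

$$J_a\otimes J_b=\bigoplus_{\substack{c=|a-b|+1\\ \text{step }2}}^{\min(a+b-1,\ 2n-1-a-b)}J_c\ \oplus\ \max(0,a+b-n)\,J_n ,\tag{12}$$

where the summands are again Taft modules. Modulo $J_n$ these are the $su(2)_{n-2}$ fusion rules, which we diagonalize as in [15].

For $l=1,\dots,n-1$ put $x_l(a)=\sin(\pi al/n)/\sin(\pi l/n)$. The Clebsch–Gordan identity, together with $x_l(n)=0$ and $x_l(2n-c)=-x_l(c)$, shows that $x_l$ is multiplicative under (12). Since $x_l(n-k)=(-1)^{l+1}x_l(k)$, the sum $\sum_j\nu_jx_l(j)$ equals $2^r\prod_ix_l(k_i)$ for odd $l$ and vanishes for even $l$. Orthogonality of the sines gives, for $j<n$,

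$$\nu_j=\frac{2^{r+1}}n\sum_{\substack{0<l<n\\ l\text{ odd}}}\sin\frac{\pi l}n\,\sin\frac{\pi jl}n\ \prod_{i=1}^r\frac{\sin(\pi k_il/n)}{\sin(\pi l/n)} .\tag{13}$$

Finally, $\nu_j=\nu_{n-j}$ and $\sum_jj\nu_j=n^r$ give

$$\nu_n=n^{r-1}-\tfrac12N_F .\tag{14}$$

If every $k_i$ is $1$ or $n-1$, the product in (13) is one and $N_F=2^r$. In particular, *the equation of [4] is equivalent to*

$$3^{D-1}-2^{D-1}\ \text{ scalar fields}\quad\text{and}\quad 2^{\lceil D/2\rceil}\ \text{ Dirac fields}.\tag{15}$$

There are five scalars and four spinors for $D=3$, and nineteen scalars and four spinors for $D=4$. No anyon appears, and $D$ is not constrained. Other choices give other multiplicities: for $n=5$ and $k_i=2$ one finds $N_F=2^rF_{r+1}$, with $F_r$ the Fibonacci numbers. The root of unity thus determines how many fields there are, while their spins remain $0$ and $\frac12$.

The case $n=3$, $r=2$, $k_i=2$ can be checked by hand. Write $\lambda=\sum\lambda_{ij}e_i\otimes e_j$. Four of the nine equations determine $\lambda_{00},\lambda_{10},\lambda_{20},\lambda_{02}$, and the other five become

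$$\begin{pmatrix}b_2&-qb_1\\q^2a_1&a_2\end{pmatrix}\begin{pmatrix}\lambda_{12}\\\lambda_{21}\end{pmatrix}=0,\qquad
\begin{pmatrix}b_2&-qa_1\\q^2b_1&a_2\end{pmatrix}\begin{pmatrix}\lambda_{22}\\\lambda_{01}\end{pmatrix}=0,\qquad H\lambda_{11}=0 .\tag{16}$$

Both determinants equal $H$. So $N_F=4$ and $\nu_3=1$, in agreement with (13) and (14). This shows that the $9\times9$ equation of [5] is covariant under the full Poincaré group in $2+1$ dimensions, with massive particles of spins $0$, $\frac12$ and $-\frac12$.

## III. Higher Spins and Anyons

Giving up homogeneity is not enough to obtain anyons. Let $D\ge3$, let $V$ be finite-dimensional, and let $L_{\mu\nu}+S_{\mu\nu}(p)$ satisfy the Lorentz algebra, with $S$ polynomial. We extend the familiar argument for constant $S$.

Each complex combination of these generators is a vector field on $\mathbb C^D\times V$, linear on the base and linear along the fibres. Its flow is found by solving two linear differential equations in succession, so it exists for all times. A finite-dimensional Lie algebra of complete vector fields integrates to an action of the simply connected group [16], here $\mathrm{Spin}(D,\mathbb C)$. In that group a rotation by $4\pi$ is the identity. *With finitely many components and local generators, all spins are integers or half-integers.*

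We therefore allow $V$ to be infinite-dimensional. We fix $m\neq0$ and look, as in [5], for constant operators satisfying

$$Q=g^\mu p_\mu+m\tilde g,\qquad Q^n=m^{n-2}(p^2-m^2).\tag{17}$$

Let $\alpha_0,\dots,\alpha_{n-1}$ be the roots of $\alpha^n=-1$, and for $j\ge1$ put $c_j=\prod_{i\ne0,j}(\alpha_j-\alpha_i)^{-1}$. Take $n-1$ sets of Dirac matrices $\gamma^\mu_{(j)}$ acting on one space $\mathcal W$. *No relation between different sets is required.* On $V=\mathbb C^n\otimes\mathcal W$, with $E_{ij}$ the matrix units, define

$$\tilde g=\sum_{j=0}^{n-1}\alpha_jE_{jj}\otimes1,\qquad g^\mu=\sum_{j=1}^{n-1}(E_{0j}+c_jE_{j0})\otimes\gamma^\mu_{(j)} .\tag{18}$$

For $p^2\ne0$, conjugation by $\mathrm{diag}(1,\gamma_{(1)}\!\cdot p,\dots,\gamma_{(n-1)}\!\cdot p)$ removes all the Dirac matrices from $Q$. There remains the $n\times n$ matrix with diagonal entries $m\alpha_j$, entries $1$ in the rest of the first row, and entries $c_jp^2$ in the rest of the first column. The characteristic polynomial of such a matrix is prescribed by Lagrange interpolation, a classical device [17]:

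$$\prod_{i}(z-m\alpha_i)-p^2\sum_{j\ge1}c_j\prod_{i\ne0,j}(z-m\alpha_i)=z^n+m^n-m^{n-2}p^2 .\tag{19}$$

The Cayley–Hamilton theorem gives (17) for $p^2\neq0$, and hence for all $p$.

Setting $z=0$ in (19) gives $\sum_jc_j/\alpha_j=\alpha_0$. Equation (7) is then equivalent to

$$\lambda_j=-\frac{c_j}{m\alpha_j}\,(\gamma_{(j)}\!\cdot p)\,\lambda_0\quad(j\ge1),\qquad(p^2-m^2)\lambda_0=0 .\tag{20}$$

If all the $\gamma^\mu_{(j)}$ are vectors under the same Lorentz generators on $\mathcal W$, the equation is manifestly covariant. Its spins are those contained in $\mathcal W$.

Let $\mathcal B$ be the algebra generated by $g^\mu$ and $\tilde g$. The $\alpha_j$ are distinct, so $\mathcal B$ contains each $E_{jj}\otimes1$. It therefore contains $E_{0j}\otimes\gamma^\mu_{(j)}$, $E_{j0}\otimes\gamma^\mu_{(j)}$ and $E_{00}\otimes\gamma^\mu_{(j)}\gamma^\nu_{(j)}$.

As a first application, take $n=3$. It was conjectured in [5] that the Lorentz generators belong to $\mathcal B$ if and only if

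$$[\,g_\mu g_\nu g_\rho+g_\mu g_\rho g_\nu+g_\rho g_\mu g_\nu\,,\ \tilde g\,]=0 .\tag{21}$$

Let $\mathcal W$ be the product of two spinor spaces, with $\gamma_{(1)}=\gamma$ acting on the first and $\gamma_{(2)}=\gamma'$ on the second. The generators $\frac i4([\gamma_\mu,\gamma_\nu]+[\gamma'_\mu,\gamma'_\nu])$ lie in the algebra generated by the even products of each set, so their $00$ block is in $\mathcal B$. Conjugation by $\gamma^0_{(j)}$ preserves that algebra. Multiplying by $E_{j0}\otimes\gamma^0_{(j)}$ and $E_{0j}\otimes\gamma^0_{(j)}$ then shows that their $jj$ blocks are in $\mathcal B$ as well.

On the other hand $c_2=-c_1$, so the $01$ block of $g_\mu g_\nu g_\rho$ is $c_1(\gamma_\mu\gamma_\nu-\gamma'_\mu\gamma'_\nu)\gamma_\rho$. The $01$ blocks of the other two terms in (21) cancel by the Clifford relations. The $01$ block of the commutator is thus

$$(\alpha_1-\alpha_0)\,c_1\,(\gamma_\mu\gamma_\nu-\gamma'_\mu\gamma'_\nu)\gamma_\rho ,\tag{22}$$

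which is non-zero for $\mu\ne\nu$. *Condition (21) is not necessary, and the conjecture fails in every dimension $D\ge2$.*

We now take $D=3$ and $n\ge3$. Write $\gamma\cdot p=\sigma\cdot k$, where $\sigma_a$ are the Pauli matrices and $k=-(ip_1,ip_2,p_0)$. Use complexified Lorentz generators $I_a$ with $[I_a,I_b]=i\varepsilon_{abc}I_c$, where $I_3$ generates rotations.

For real $s>0$, let $R$ be the irreducible module of the unitary discrete series with lowest weight $s+\frac12$. On it $I_3$ has the simple eigenvalues $s+\frac12,s+\frac32,\dots$, and $I^2=s^2-\frac14$. Put $\mathcal W=\mathbb C^2\otimes R$, with Lorentz generators $\mathcal J_a=I_a+\frac12\sigma_a$. Since $(\sigma\cdot I)^2=I^2-\sigma\cdot I$, the Lorentz scalar

$$\Pi=\frac1s\left(\sigma\cdot I+\tfrac12\right)\tag{23}$$

satisfies $\Pi^2=1$. Hence $\sigma'_a=\Pi\sigma_a\Pi$ is a second set of Pauli matrices, and is again a vector. From $\{\Pi,\sigma_a\}=2\mathcal J_a/s$ we get

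$$\sigma_a+\sigma'_a=\frac2s\,\Pi\mathcal J_a,\qquad[\Pi\mathcal J_a,\Pi\mathcal J_b]=i\varepsilon_{abc}\mathcal J_c .\tag{24}$$

In (18) we use $\sigma$ for $j=1$ and $\sigma'$ for $j\ge2$. Each Pauli matrix is proportional to the product of the other two, so $\mathcal B$ contains $E_{00}\otimes\sigma_a$ and $E_{00}\otimes\sigma'_a$. It follows that it contains $E_{0j}\otimes1$ and $E_{j0}\otimes1$. By (24) it also contains $E_{00}\otimes\mathcal J_a$, and hence $E_{00}\otimes I_a$.

So $\mathcal B$ contains all matrices on $\mathbb C^n\otimes\mathbb C^2$ and all the $I_a$. It acts irreducibly, and the Lorentz generators $1\otimes\mathcal J_a$ belong to it. These generators are unique among constant operators. Indeed, an operator commuting with $\mathcal B$ is a scalar, because the weights of $R$ are simple, and the Lorentz algebra allows no shift by scalars. The spin is fixed by the $g$'s, as it is in the Dirac equation.

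By (20), the solutions at rest with a given sign of the energy form a copy of $\mathcal W$. The eigenvalues of $\mathcal J_3$ there are

$$s\ \text{(once)},\qquad s+1,\ s+2,\ \dots\ \text{(twice each)}.\tag{25}$$

Boosting each eigenvector gives a unitary Wigner representation of mass $m$ with that spin. We have proved the following.

*For every $n\ge3$ and every real $s>0$, equation (17) has an irreducible, manifestly covariant solution in $2+1$ dimensions with the spins (25). For $2s\notin\mathbb Z$ its particles are anyons.*

For $n=3$ these are the representations asked for in [5]. If $R$ is instead the finite-dimensional module of spin $j$, the same argument applies with $j+\frac12$ in place of $s$ in (23). It gives irreducible finite-dimensional roots containing spin $j+\frac12$, so at fixed $n\ge3$ there is no bound on the spin.

An infinite number of anyon states cannot be avoided with (7) alone. On shell $Q^n=0$, so $\dim V\le n\dim\ker Q$, and $V$ has to be infinite-dimensional.

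A single anyon is selected by the constant subsidiary conditions $\lambda_j=-(c_j/\alpha_j)\lambda_0$ for $j=1,2$. By (20) they read $\sigma\cdot k\,\lambda_0=\sigma'\cdot k\,\lambda_0=m\lambda_0$. At rest, (24) then gives $\mathcal J_3^2\lambda_0=s^2\lambda_0$, which leaves only the lowest vector of $\mathcal W$. On that vector $\sigma_3=\Pi=\sigma'_3=-1$, so the conditions hold exactly for $p_0=m$. One particle of spin $s$ remains, and we recover the Majorana–Dirac description of an anyon [7].

## IV. Concluding Remarks

Gauging fractional supersymmetry gives a relativistic wave equation for every order, mass and dimension. Homogeneous supercharges, which include that of [4], give only scalars and spinors. Massive supercharges without homogeneity give higher spins. In $2+1$ dimensions they also give anyons, and this requires infinitely many components.

Some limits should be stated. The action (5) is complex in general and its gauge parameter commutes. We have not derived transformation laws for the generalized Grassmann action of [4], although our results apply to its wave equation. We have determined one-particle representations, and the word anyon refers to their spin; no second quantization has been carried out. Finally, the solutions of (17) are not classified. Those of the form (18) already involve an arbitrary family of $n-1$ Clifford structures on one space. They give the same free equation (20) for a given $\mathcal W$, and it would be interesting to see how minimal coupling distinguishes them.

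## Appendix

We first prove (9). Let $z$ be a variable of weight $2/n$. Call a change of basis *admissible* if it is polynomial in $z$ and $p$, preserves weights, and is invertible at the origin. Its inverse is then polynomial, because a weight-preserving matrix that vanishes at the origin is strictly triangular.

Let $\mathcal E=\mathcal E^0\oplus\mathcal E^1$ consist of an even and an odd copy of $V$, the weights of the odd copy being shifted by $2/n-1$. Define an odd operator $\delta$ by

$$\delta|_{\mathcal E^1}=Q-z,\qquad\delta|_{\mathcal E^0}=\sum_{a=0}^{n-1}z^aQ^{n-1-a},\qquad\text{so that}\qquad\delta^2=p^2-z^n .\tag{A.1}$$

It raises weights by one. The quotient

$$\mathcal M=\mathcal E^0[z,p]\,/\,\delta\,\mathcal E^1[z,p]\tag{A.2}$$

is $V[p]$, with $z$ acting as $Q$. Even admissible changes of basis do not alter $\mathcal M$, and we use them to simplify $\delta$ in three steps.

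*Removing the constant term.* Let $d$ be any odd homogeneous polynomial matrix whose square is a scalar $h$ vanishing at the origin. Then $d_0=d(0)$ has square zero. Choose subspaces, graded by parity and weight, such that

$$\mathcal E=X\oplus\ker d_0,\qquad \ker d_0=d_0X\oplus V' .$$

The vectors $x$, $dx$, $v$, with $x\in X$ and $v\in V'$, give an admissible basis. Write $dv=\rho v+d\beta v+\tau v$, where $\rho,\beta$ take values in $X$, $\tau$ takes values in $V'$, and all three vanish at the origin. Replace $v$ by $\hat v=v-\beta v$ and put $\rho'=\rho+\beta\tau$. Then

$$d\hat v=\rho'v+\widehat{\tau v},\qquad h\hat v=d^2\hat v=d\rho'v+\rho'\tau v+\widehat{\tau^2v}.\tag{A.3}$$

The component along $dX$ in the second equation gives $\rho'=0$. So $d$ is a direct sum of blocks $x\mapsto y\mapsto hx$ and of an operator that vanishes at the origin.

Suppose in addition that $d$ anticommutes with constant, odd, weight-preserving Dirac matrices. By complete reducibility $X$ and $V'$ can be chosen invariant under them, and the change of basis then commutes with them.

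Apply this to $\delta$. A block with $x$ odd contributes nothing to $\mathcal M$. A block with $x$ even contributes $\mathbb C[z,p]/(z^n-p^2)$, which is a chain with $j=n$ in (8). We may thus assume $\delta(0)=0$.

*Separating $p$ from $z$.* Expand $\delta=\sum z^a\delta_{ab}$, with $\delta_{ab}$ of degree $b$ in $p$. By (A.1), $\Gamma(p)=\delta_{01}$ satisfies $\Gamma(p)^2=p^2$. Suppose that some other term with $b\ge1$ is present, and take the first such $(a,b)$ in lexicographic order. The terms of order $(a,b+1)$ in (A.1) give

$$\{\Gamma(p),\delta_{ab}\}=0 .\tag{A.4}$$

On matrices $B$ of parity $|B|$ define

$$\iota^\mu B=\tfrac12\big(\Gamma^\mu B-(-1)^{|B|}B\Gamma^\mu\big),\qquad\kappa^\mu B=\tfrac12\big(\Gamma^\mu B+(-1)^{|B|}B\Gamma^\mu\big).$$

These are fermionic oscillators: $\{\iota^\mu,\iota^\nu\}=\{\kappa^\mu,\kappa^\nu\}=0$ and $\{\iota^\mu,\kappa^\nu\}=\eta^{\mu\nu}$. With $\mathcal D=p_\mu\iota^\mu$ and $\mathcal H=\kappa_\mu\,\partial/\partial p_\mu$ we have $\mathcal D^2=0$ and

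$$N=\{\mathcal D,\mathcal H\}=p_\mu\frac{\partial}{\partial p_\mu}+\kappa_\mu\iota^\mu .\tag{A.5}$$

The last term is a fermion number, so $N$ is invertible in degree $b\ge1$. It also commutes with $\mathcal D$. Equation (A.4) says that $\mathcal D\delta_{ab}=0$, whence

$$\delta_{ab}=[\Gamma(p),Y],\qquad Y=\tfrac12\mathcal HN^{-1}\delta_{ab}.$$

The matrix $1+z^aY$ is even and admissible. Conjugation by it removes $\delta_{ab}$ and otherwise changes only later terms. The weights allow finitely many pairs $(a,b)$, so the process stops at

$$\delta=\Gamma(p)+Z(z),\qquad\{\Gamma^\mu,Z\}=0,\qquad Z^2=-z^n .\tag{A.6}$$

*Reducing $Z$.* Write $Z=z^kd$ with $k\ge1$ and $d(0)\ne0$. Then $d^2=-z^{n-2k}$, so $2k\le n$.

If $2k<n$, the first step splits off blocks $Zx=z^ky$, $Zy=-z^{n-k}x$, in which $x$ and $y$ run over two Clifford submodules. The rest of $Z$ vanishes to higher order, and we repeat. If $2k=n$, the admissible matrix $T=\frac12(1-d(0)d)$ commutes with the $\Gamma^\mu$ and satisfies $Td=d(0)T$. We may then take $d$ constant and invertible.

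In the first case let $W_k$ and $W_{n-k}$ be the spans of the even $y$'s and the even $x$'s. In the second let $W_{n/2}$ be the remaining even subspace. The relations (A.2) become

$$z^jw=G(p)w,\qquad w\in W_j,\quad j<n,\tag{A.7}$$

where $G$ is linear in $p$ and maps $W_j$ to $W_{n-j}$. These relations are monic in $z$. Hence the vectors $z^aw$ with $0\le a<j$, together with the chains $j=n$, form a homogeneous basis of $\mathcal M$ over $\mathbb C[p]$.

In this basis $z$ acts as (8), with $G$ in place of $\Gamma$, and $z^n=p^2$ gives $G(p)^2=p^2$. Two bases of the free module $V[p]$ differ by a polynomial matrix with polynomial inverse, which proves (9). Putting $p=0$ identifies the $\nu_j$.

To conclude, we prove the uniqueness of (11) for $m=0$ and $D\ge3$. We take $Q=Q_N$ and $M=L+\Sigma$. Let $\mathcal A$ be the finite-dimensional algebra of weight-preserving polynomial matrices that commute with $Q_N$. For $T\in\mathcal A$, let $t_j(p)$ be its block from $f_0\otimes W_j$ to itself. The block of $TQ_N^j=Q_N^jT$ from $f_0\otimes W_j$ to $f_0\otimes W_{n-j}$ reads

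$$t_{n-j}(p)\,\Gamma(p)=\Gamma(p)\,t_j(p),\qquad j<n .\tag{A.8}$$

So $t=\bigoplus_jt_j(0)$ commutes with the $\Gamma^\mu$, and is itself an element of $\mathcal A$.

The map $T\mapsto t$ is an algebra homomorphism with nilpotent kernel $\mathcal N$. Indeed, $T\mapsto T(0)$ has a nilpotent kernel, and the commutant of $Q_N(0)$ modulo its radical is $\bigoplus_j\mathrm{End}\,W_j$. Since $t$ commutes with $\Sigma$, we also have $[M_{\mu\nu},\mathcal A]\subset\mathcal N$.

Now let $M'$ be other polynomial, weight-preserving Lorentz generators commuting with $Q_N$. Then $M'-M\in\mathcal A$, and its image $t_{\mu\nu}$ is a representation of the Lorentz algebra. The representations $M'$ and $M+t$ agree modulo $\mathcal N$. By Whitehead's lemma, the first cohomology of a semisimple Lie algebra with values in a finite-dimensional module vanishes. Applied successively to the modules $\mathcal N^k/\mathcal N^{k+1}$, this shows that $M'$ and $M+t$ are conjugate under $1+\mathcal N$.

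Consider a null rotation fixing a null momentum $p$. Its matrix $\Sigma$ is proportional to $\Gamma(\varepsilon)\Gamma(p)$, with $\varepsilon\cdot p=0$, and vanishes on the plane waves $\ker\Gamma(p)\oplus W_n$. Its matrix $t$ is nilpotent, so unitarity forces it to vanish on them too. Since $t$ commutes with the $\Gamma^\mu$, and $\ker\Gamma(p)$ generates $W$ under them, this matrix vanishes identically. The real Lie algebra $so(1,D-1)$ is simple for $D\ge3$. Hence all the $t_{\mu\nu}$ vanish, and $M'$ is conjugate to $M$.
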